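\documentclass[aip,amsmath,amssymb,reprint]{revtex4-2}
\newtheorem{theorem}{Theorem}
\begin{document}

\title{QND readout of a fluxonium qubit with provably small measurement back-action using circularly polarized photons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quantum error correction needs a measurement that leaves the qubit in the state it reports. Fluxonium readout is limited in this respect by measurement-induced transitions, which present designs avoid through a careful choice of frequency and power. Here, we show theoretically that a conservation law can forbid them. We divide the small junction into a ring of $N$ junctions and probe it with a circularly polarized pulse through a high-pass line. For a continuous ring, the computational states meet no multiphoton resonance at any photon number, and a pulse with a bounded number of photons causes exactly zero leakage and state mixing. For the spectrum of a recently measured tantalum fluxonium and a 12-photon coherent pulse, we prove a back-action error below $1.6\times10^{-7}$ for the continuous ring and below $10^{-6}$ for $N=12$. These bounds use no rotating-wave approximation or level truncation, but they assume an ideally symmetric circuit. A leading-order calculation of the signal gives assignment and QND fidelities of about 99.99\% in 80~ns, limited by the qubit lifetime.
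\end{abstract}
\maketitle

\section{Introduction}
A quantum non-demolition (QND) measurement must identify the state of a qubit and also preserve it. Leakage out of the computational subspace is the most harmful failure, since it survives many cycles of error correction and can pass a test of repeatability unnoticed\cite{hazra24}. In dispersive readout, two intrinsic processes cause such measurement-induced state transitions (MIST). The circuit can absorb several readout photons at a resonance\cite{sank,dumas}, or it can scatter a photon to a lower frequency and keep the energy difference\cite{connolly}.

Bothara \emph{et al.}\cite{bothara} measured a tantalum fluxonium with 97.8\% assignment fidelity in 260~ns and 99.6\% repeatability, and found that state mixing and leakage prevent further gains at higher power. Multiphoton resonances, array modes and defects in the fluxonium have been studied in detail\cite{nesterov,singh,bista,zwanenburg}. Chapple \emph{et al.}\cite{chapple26} scanned about two million parameter sets and simulated a fidelity of 99.97\% in about 100~ns for $T_1=200~\mu$s, with non-negligible leakage remaining. For transmons, high-frequency readout has reached a QND fidelity of 99.93\%\cite{kurilovich}, and the lowest measured leakage we know of is $2.7\times10^{-5}$ per readout\cite{spring}.

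The closest earlier approach to ours is the cosine--cosine coupling, whose parity symmetry removes a subset of the resonances\cite{didier,dassonneville,salunkhe,chapple24,mori}. Even in its ideal form, it allows photons to be absorbed in pairs, so its leakage still depends on the readout frequency\cite{hazra26}.

In this article, we extend that two-junction coupling to a ring of junctions whose symmetry forbids absorption, and we close the inelastic channel with a cutoff in the line. Both ingredients have precedents. Selection rules for an $N$-fold symmetric target in circularly polarized light are known from harmonic generation\cite{alon}, and a waveguide cutoff is known to inhibit emission\cite{kleppner}. To our knowledge, their combination for qubit readout and the resulting non-perturbative bounds are new. The bounds need only the gap above each computational state, and hold wherever the higher levels lie. The work is analytical, and we report no experiment or simulation.

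\begin{table*}[t]
\caption{Parameters of the example. The first six are those of the device in Ref.~\onlinecite{bothara}, with its best reported $T_1$. The others are design choices. Energies and frequencies are divided by $2\pi$ whenever they are quoted in Hz.}
\begin{ruledtabular}
\begin{tabular}{ccccccccccccc}
$\bar E_J$ & $E_C$ & $E_L$ & $\omega_{ge}$ & $\omega_{ef}$ & $T_1$ & $\theta_0$ & $\omega_d$ & $\omega_c$ & $\kappa$ & $\Omega$ & $\tau$ & $N_p$\\
(GHz) & (GHz) & (GHz) & (GHz) & (GHz) & ($\mu$s) & & (GHz) & (GHz) & (MHz) & (MHz) & (ns) & \\
\hline
4.098 & 0.754 & 0.998 & 0.328 & 3.062 & 402 & 0.2 & 7.167 & 7.102 & 19 & 25 & 80 & 12
\end{tabular}
\end{ruledtabular}
\label{tab}
\end{table*}

\section{Device Model and Readout protocol}
We replace the small junction of the fluxonium by $N$ equal junctions in parallel, with $N\ge4$ even. They lie on a circle, on an electrode where the inductors of two identical resonators cross. The resonator currents set up a phase gradient across this electrode, so that junction $j$ sees the additional phase
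\begin{equation}
\theta_j=X\cos(2\pi j/N)+Y\sin(2\pi j/N).
\end{equation}
Since $\sum_j\theta_j=0$ and $\sum_j\theta_j^2=N(X^2+Y^2)/2$, the junction capacitances only renormalize the qubit and resonator parameters. At half flux, and with $\hbar=1$, our model is
\begin{equation}
H_N=4E_C\hat n^2+\frac{E_L}{2}\varphi^2+\frac{E_J}{N}\sum_{j=1}^N\cos(\varphi+\theta_j)+H_f .
\label{eq:HN}
\end{equation}

Each resonator is coupled to a line that carries no waves below a cutoff $\omega_c$. We describe this linear network by its exact normal modes $b_\pm(\omega)$, in the two circular polarizations:
\begin{gather}
H_f=\sum_\pm\int_{\omega_c}^\infty\omega\, b_\pm^\dagger b_\pm\,d\omega,\qquad
a_\pm=\int_{\omega_c}^\infty u\,b_\pm\,d\omega,\nonumber\\
X+iY=Re^{i\vartheta}=\sqrt2\,\theta_0\,(a_++a_-^\dagger).
\end{gather}
Here $\theta_0$ is the zero-point amplitude of $X$ and $Y$, and $u(\omega)^2$ is the normalized resonator line shape. We take $u$ smooth above $\omega_c$, with mean frequency $\bar\omega=\int\omega u^2d\omega\le2\omega_c$. Driving the two lines in quadrature sends in photons of the $+$ polarization only.

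Opposite junctions have opposite $\theta_j$. The Jacobi--Anger expansion therefore turns the Josephson term into $E_J[J_0(R)+D_N]\cos\varphi$, where
\begin{equation}
D_N=2\sum_{p\ge1}(-1)^{pN/2}J_{pN}(R)\cos(pN\vartheta).
\label{eq:DN}
\end{equation}
Dropping $D_N$ gives the Hamiltonian $H_\infty$ of a continuous ring. Both $H_N$ and $H_\infty$ conserve the qubit parity $\varphi\to-\varphi$. In addition, $H_\infty$ conserves the angular momentum
\begin{equation}
L=\int(b_+^\dagger b_+-b_-^\dagger b_-)\,d\omega ,
\end{equation}
and $H_N$ conserves it modulo $N$. The qubit carries no angular momentum.

We write $h(E)=4E_C\hat n^2+E_L\varphi^2/2+E\cos\varphi$. Averaging over the field vacuum gives the fluxonium $h(\bar E_J)$, with $\bar E_J=E_Je^{-\theta_0^2/2}$. Its states $|g\rangle$ and $|e\rangle$ are the lowest even and the lowest odd state, so we use $s=g,e$ to label parity as well. Table~\ref{tab} lists the parameters of our example.

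\subsection{Readout and QND fidelity}
Let $\mathcal Q$ be the probability that the outcome is correct \emph{and} the qubit remains in its initial state, averaged over $g$ and $e$. This QND fidelity counts leakage as an error, and it is a lower bound on the assignment fidelity $\mathcal F$. We model background relaxation as Markovian flips whose two rates sum to $1/T_1$, independently of the drive. A union bound over a window $\tau$ gives
\begin{equation}
\mathcal F\ge\mathcal Q\ge1-\varepsilon_{BA}-\varepsilon_{SNR}-\frac{\tau}{2T_1}.
\label{eq:budget}
\end{equation}
Here $\varepsilon_{BA}$ is the probability that the pulse changes the qubit state, and $\varepsilon_{SNR}$ is the discrimination error. We bound the first in Sec.~\ref{sec:ba}. The second we calculate with the usual leading-order input--output theory.

Normal ordering of $J_0(R)$ gives the interaction $-Ka_+^\dagger a_+\cos\varphi$, with $K=\bar E_J\theta_0^2/2=82$~MHz. The total dispersive shift is then
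\begin{equation}
\chi=K(c_g-c_e),\qquad c_s=\langle s|\cos\varphi|s\rangle .
\end{equation}
A variational calculation gives $c_g-c_e\approx0.23$, so that $\chi\approx19$~MHz (see Supplementary). We choose the linewidth $\kappa=\chi$ and place the drive $\omega_d$ midway between the two pulled frequencies. The probe is a square pulse of length $\tau$ with $N_p$ photons on average, filtered to the band $\omega_d\pm\Omega$. It puts $\bar n\approx2.5$ photons in the resonator.

With homodyne efficiency $\eta$ and matched weights over the window $\tau$, the linear theory gives $\varepsilon_{SNR}=\frac12\mathrm{erfc}(\mathrm{SNR}/\sqrt2)$, where
\begin{equation}
\mathrm{SNR}\gtrsim2\sqrt{\eta N_p}\left[\sqrt{1-\frac{5}{2\kappa\tau}}-\sqrt{\frac{\kappa^4}{5\pi\tau\Omega^5}}\,\right].
\label{eq:snr}
\end{equation}
We take $\eta=0.6$, which phase-sensitive amplifiers have reached\cite{walter}. The bracket equals $0.859-0.041$, so $\mathrm{SNR}\approx4.4$ and $\varepsilon_{SNR}\approx6\times10^{-6}$. With $\varepsilon_{BA}<10^{-6}$ and $\tau/2T_1=1.0\times10^{-4}$, the errors in Eq.~(\ref{eq:budget}) add up to about $1.1\times10^{-4}$. A 10\% loss of SNR would raise this to $1.4\times10^{-4}$. Time spent outside the window, for example during ring-down, costs the idle error of $1.2\times10^{-5}$ per 10~ns.

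The total may be compared with the heralded error of $4\times10^{-3}$ measured for the same qubit parameters\cite{bothara}. For $T_1=200~\mu$s, our estimate becomes 99.98\%. It is close to the 99.97\% of Ref.~\onlinecite{chapple26} because both are set by the lifetime. The main gain over that work is in the back-action.

\subsection{Readout Back-action}
\label{sec:ba}
MIST is usually diagnosed by following the dressed computational states of the isolated qubit and resonator up in photon number until they collide with another level\cite{dumas}. For the continuous ring there is no such collision.

\begin{theorem}[No critical photon number]
Take $H_\infty$ with isolated resonators of frequency $\omega_r$. For every $\theta_0$ and every $\ell\ge0$, the state that continues from $|s\rangle$ with $\ell$ photons of $+$ polarization is the nondegenerate ground state of the sector with parity $s$ and $L=\ell$. If $v=1.2E_J\theta_0<2\omega_r$, the gap above it in this sector is at least
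\begin{equation}
\min\{\Delta_*,\,2\omega_r-v\}-2v
\label{eq:gap}
\end{equation}
for all $\ell$. Here $\Delta_*>0$ is the smallest gap between the two lowest levels of parity $s$ of $h(E)$, over $|E|\le E_J$.
\end{theorem}

The proof is in the Supplementary. This result does not yet exclude inelastic scattering, so we now restore the lines. Let $\Psi_s$ be the ground state of $H_\infty$ in the sector with parity $s$ and $L=0$, which is the dressed idle qubit state. Let $E_s$ be its energy and $\Delta_s$ the gap above it in that sector. As in any input--output treatment, we assume that the resonators ring down, so that the circuit is left with $L=0$. Without this assumption, the next theorem bounds the probability that the resonators empty and the qubit state has changed.

\begin{theorem}[Exact QND scattering]
Let the circuit start in $\Psi_s$ and evolve under $H_\infty$. Let the input consist of $+$ photons with frequencies in $[\omega_c,\omega_c+B]$, and let $q_*$ be an integer with $q_*B<\Delta_s$. Every such input with at most $q_*$ photons leaves the circuit in $\Psi_s$ with certainty. For a coherent pulse of any shape within this band and mean photon number at most $N_p$,
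\begin{equation}
\varepsilon_{BA}\le P_*=\sum_{q>q_*}e^{-N_p}\frac{N_p^q}{q!}.
\label{eq:poisson}
\end{equation}
\end{theorem}

\noindent\emph{Proof.} The operator $G=H_\infty-\omega_cL$ is conserved. On an incoming state with $q$ photons of frequencies $\omega_i$, it has the value
\begin{equation}
G=E_s+\sum_{i=1}^q(\omega_i-\omega_c)\le E_s+qB .
\end{equation}
Consider an outgoing state with any number of photons of either polarization, and with energy $E'$ left in the circuit. (The incoming and outgoing states are constructed in the Supplementary.) On this state,
\begin{equation}
G=E'+\sum_{+}(\omega-\omega_c)+\sum_{-}(\omega+\omega_c)\ge E',
\end{equation}
because no photon has a frequency below $\omega_c$. For $q\le q_*$ it follows that $E'<E_s+\Delta_s$. Parity is conserved, and $\Psi_s$ is the only state with parity $s$ and $L=0$ below this energy. Finally, the components of a coherent pulse with different $q$ have different $L$. They therefore do not interfere in the probability of a final circuit state, and those with $q>q_*$ have total weight at most $P_*$.\hfill$\square$

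\medskip
In the example, $B=\omega_d+\Omega-\omega_c=90$~MHz, and $\Delta_s\ge3.06$~GHz for both states (see Supplementary). We can thus take $q_*=33$, which gives
\begin{equation}
P_*\le\frac{e^{-12}\,12^{34}}{34!}\,\frac{1}{1-12/35}<1.6\times10^{-7}.
\end{equation}
The energy argument also applies when array modes or defects couple to the qubit, provided that they do not couple directly to $X$ and $Y$. They then carry no angular momentum, and $q$ photons can deposit at most $qB$ in the whole circuit. This excludes the processes in which readout photons are absorbed jointly by the qubit and an array mode\cite{singh}.

A finite ring can change $L$ in multiples of $N$. The next result bounds the effect of this, even when such a process is exactly resonant.

\begin{theorem}[Finite ring]
Let $\psi$ be a state of norm at most one in the spectral subspace $H_\infty\le E_{\max}$. Choose $m\ge1+(E_{\max}+E_J)/\omega_c$ and set $x=m+N^2/(2m)$. Then, for $t\ge0$,
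\begin{gather}
\|(e^{-iH_Nt}-e^{-iH_\infty t})\psi\|\le\Gamma_Nt,\nonumber\\
\Gamma_N=2.4\,E_J\,\frac{(\theta_0^2x)^{N/2}}{N!}.
\label{eq:gamma}
\end{gather}
\end{theorem}

The proof is in the Supplementary. We apply it to the part of the incoming state with $q\le q_*$. Under $H_\infty$, this part stays in the subspace with parity $s$ and $G<E_s+\Delta_s$, in which every state ends with the qubit in $\Psi_s$. The rest of the incoming state has norm at most $\sqrt{P_*}$. The back-action accumulated under $H_N$ in a time $t$, measured by the weight outside that subspace, therefore obeys
\begin{equation}
\varepsilon_{BA}\le\big(\sqrt{P_*}+\Gamma_Nt\big)^2 .
\label{eq:main}
\end{equation}

In the example, $E_J=4.181$~GHz, $E_s\le2.27$~GHz and $E_{\max}=E_s+33(\omega_c+B)$, so $m=36$ suffices. For $N=12$ we have $\theta_0^2x=1.52$ and $\Gamma_{12}<1.7\times10^3~\mathrm s^{-1}$. Allowing $t=300$~ns for the pulse, its tails and the ring-down gives
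\begin{equation}
\varepsilon_{BA}<(4.0\times10^{-4}+5.1\times10^{-4})^2<10^{-6}.
\end{equation}
For $N=14$ we have $\Gamma_{14}<16~\mathrm s^{-1}$, and the same bound holds for $t=30~\mu$s.

A fabricated device will depart from the model in several ways, for which we have only estimates. First, the ring will be imperfect. In a classical rotating field of amplitude $A$, junction $j$ contributes $J_k(A)e^{2\pi ijk/N}/N$ to the $k$th harmonic of the Josephson energy, and these terms cancel for $0<k<N$. Suppose that the static phase offsets, and the relative errors in the critical currents and complex drive amplitudes, are at most $\delta$. To leading order in $\delta$ and $A$, the remainder is at most $(k+2)\delta\,(A/2)^k/k!$. Golden-rule absorption rates are then of order $\delta^2$ times those of a single junction at the same $A$. The resonances return in this weakened form, and Eq.~(\ref{eq:main}) does not cover them.

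Second, a residual resonator damping $\kappa'$ at the frequency $\omega_d-\Delta_s$ reopens inelastic scattering. Its golden-rule probability is about $\kappa'\tau\bar n(K/\Delta_s)^2\,\mathrm{Var}_s(\cos\varphi)\lesssim5\times10^{-3}\kappa'/\kappa$. Staying below $10^{-6}$ thus needs about 40~dB of rejection, internal loss included.

Third, we have neglected thermal photons in the lines. Defects near the qubit frequency can also shorten $T_1$ during a measurement\cite{thorbeck}, and our symmetry does not prevent this. The Stark shift that sweeps the qubit across such defects is about 50~MHz here, compared with $\chi\bar n\approx150$~MHz in Ref.~\onlinecite{bothara}.

\section{Conclusion}
We have shown that conservation of angular momentum and parity, together with a cutoff in the line, closes both intrinsic channels of MIST in a fluxonium while leaving a large dispersive shift. For the qubit of Ref.~\onlinecite{bothara} and a symmetric ring of twelve junctions, leakage and state mixing together are provably below $10^{-6}$, with no condition on the positions of the higher levels. This is more than an order of magnitude below the lowest measured leakage we know of\cite{spring}, although it is a bound for a model and that figure is for a real device. The overall fidelity of about 99.99\% in 80~ns rests in addition on a leading-order signal calculation and on an unchanged $T_1$. An experimental test would need two matched high-impedance resonators, and would show how much of the protection survives fabrication disorder.

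\section*{Supplementary material}
The four sections after the references treat the isolated circuit, the scattering states and their gap, the finite ring, and the dispersive shift and signal.

\clearpage
\setcounter{section}{0}\renewcommand{\thesection}{S\arabic{section}}
\setcounter{equation}{0}\renewcommand{\theequation}{S\arabic{equation}}

\section{Spectrum of the Isolated Circuit}
We prove Theorem 1. Set $\rho=R/(\sqrt2\,\theta_0)$. Fixing $L=\ell$ fixes the dependence of the wave function on $\vartheta$. Fixing the parity imposes a Neumann or a Dirichlet condition at $\varphi=0$. What remains is a Schr\"odinger operator with a real confining potential on the connected region $\varphi>0$, $\rho>0$. The lowest eigenvalue of such an operator is simple\cite{rs}. Its eigenvector therefore varies continuously with $\theta_0$, and at $\theta_0=0$ it is $|s\rangle$ with $\ell$ photons of $+$ polarization.

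For the gap, let $n_r=a_-^\dagger a_-$ be the radial quantum number and $T_\rho\ge0$ the radial kinetic energy. In this sector,
\begin{equation}
\frac{H_f}{\omega_r}+1=\ell+2n_r+1=T_\rho+\ell+\frac12\Big(\rho-\frac{\ell}{\rho}\Big)^2 .
\end{equation}
Since $|\rho-\ell/\rho|\ge|\rho-\sqrt\ell|$, we get $(\rho-\sqrt\ell)^2\le4n_r+2$ as an operator inequality. With $|z|\le(z^2+2)/(2\sqrt2)$, this gives
\begin{equation}
|R-R_\ell|\le2\theta_0(n_r+1),\qquad R_\ell=\theta_0\sqrt{2\ell}.
\end{equation}
Now write
\begin{equation}
H_\infty=h\big(E_JJ_0(R_\ell)\big)+\omega_r(\ell+2n_r)+V_\ell ,
\end{equation}
where $V_\ell=E_J[J_0(R)-J_0(R_\ell)]\cos\varphi$. Because $|J_0'|<0.6$, we have $\pm V_\ell\le v(n_r+1)$.

Let $\mathcal E$ be the lowest eigenvalue in the sector without $V_\ell$. By the min--max principle, the first eigenvalue of $H_\infty$ is at most $\mathcal E+v$, and the second is at least $\mathcal E-v+\min\{\Delta_*,2\omega_r-v\}$. Their difference gives Eq.~(\ref{eq:gap}). Finally, $\Delta_*>0$ because the levels of $h(E)$ are simple and continuous on the compact interval $|E|\le E_J$.\hfill$\square$

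\section{Scattering States and Dressed Gap}
The incoming and outgoing fields follow from the standard construction for a field with a frequency gap\cite{dg}, which we recall. For a smooth wave packet $f$ of compact support above $\omega_c$, consider
\begin{equation}
e^{iH_\infty t}\Big[\int f^*(\omega)e^{i\omega t}b_\pm(\omega)\,d\omega\Big]e^{-iH_\infty t}.
\end{equation}
Only the Josephson term contributes to its time derivative. That term has a bounded gradient in $(X,Y)$, so the derivative has norm at most a constant times $|\int f^*u\,e^{i\omega t}d\omega|$. This is integrable in $t$. The limits $b_\pm^{\rm in}$ and $b_\pm^{\rm out}$ at $t\to-\infty$ and $t\to+\infty$ therefore exist, and they extend to all wave packets by continuity.

Each set of fields obeys the canonical commutation relations, commutes with parity, lowers $H_\infty$ by $\omega$ and lowers $L$ by $\pm1$. Both annihilate the eigenvector $\Psi_s$, because $fe^{-i\omega t}$ tends weakly to zero. The incoming states of Theorem 2 are created from $\Psi_s$ by $b_+^{\rm in\dagger}$.

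Each $b_\pm^{\rm out}$ removes at least the energy $\omega_c$, and $H_\infty$ is bounded below. A state of bounded energy thus contains a bounded number of outgoing photons. The Hilbert space then factorizes into the outgoing Fock space and the space of states with no outgoing photon, which describes the circuit left behind. Both $H_\infty$ and $L$ are sums over these two factors, as used in the proof of Theorem 2.

To bound $\Delta_s$ in the example, write
\begin{equation}
H_\infty=h(\bar E_J)+H_f+V,\quad V=[E_JJ_0(R)-\bar E_J]\cos\varphi .
\end{equation}
Let $P_0$ project on the field vacuum and let $Q_0=1-P_0$. Then $P_0VP_0=0$. Since $-0.403<J_0\le1$, we have $\|V\|<5.8$~GHz. A state with $L=0$ in the range of $Q_0$ has at least two photons, so $H_f+V\ge2\omega_c-\|V\|>8.4$~GHz there.

The function $J_0(R)$ is 1-Lipschitz in $R^2/4$, because $|J_1(R)|\le R/2$. In the vacuum, $R^2/4$ is exponentially distributed with standard deviation $\theta_0^2/2$. Hence $w=\|VP_0\|\le E_J\theta_0^2/2<84$~MHz. For any $d>0$, the off-diagonal part of $V$ is at least $-(w^2/d)P_0-dQ_0$. Taking $d=4$~GHz, we find in the sector $L=0$
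\begin{equation}
H_\infty\ge h(\bar E_J)-(2~\mathrm{MHz})P_0+(4.4~\mathrm{GHz})Q_0 .
\end{equation}

We take the low levels $\mathcal E_k$ of $h(\bar E_J)$ from the spectroscopy in Table~\ref{tab}. Levels alternate in parity, so the even gap is $\omega_{ge}+\omega_{ef}=3.390$~GHz and the odd gap exceeds $\omega_{ef}=3.062$~GHz. The second min--max value in the sector is thus at least $\mathcal E_s+3.06$~GHz. The trial state $|s\rangle\otimes|\mathrm{vac}\rangle$ gives $E_s\le\mathcal E_s$. Hence $\Psi_s$ exists and is nondegenerate, and $\Delta_s\ge3.06$~GHz. The choice $q_*=33$ needs only $\Delta_s>2.97$~GHz.

\section{Finite Number of Junctions}
We prove Theorem 3, starting with a bound on $D_N$. Let $y=(R/2)^N/N!$. We have $|J_k(R)|\le(R/2)^k/k!$ and $(pN)!\ge6^{p-1}(N!)^p$. For $y\le1$, Eq.~(\ref{eq:DN}) then gives $|D_N|\le2y\sum_{p\ge1}6^{1-p}=2.4y$. The same bound holds for $y>1$, because $D_N$ is the difference of two averages of a cosine and so $|D_N|\le2$. With $r=R/(2\theta_0)$, we obtain
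\begin{equation}
|H_N-H_\infty|\le2.4\,E_J\,\theta_0^Nr^N/N!
\label{eq:point}
\end{equation}
pointwise in $(\varphi,X,Y)$.

Next we bound the moments of $r$. We use $(a+a^\dagger)^2\le4a^\dagger a+2$ for each linear polarization, together with $H_\infty\ge H_f-E_J$. This gives
\begin{equation}
r^2\le a_+^\dagger a_++a_-^\dagger a_-+1\le\mathcal N\equiv1+\frac{H_\infty+E_J}{\omega_c}.
\label{eq:r2}
\end{equation}
For a real, bounded Lipschitz function $F(X,Y)$, the only part of $H_\infty$ that fails to commute with $F$ is $H_f$. The double commutator is $[F,[F,H_f]]=-2\theta_0^2\bar\omega|\nabla F|^2$. Therefore
\begin{equation}
F\mathcal NF=\tfrac12(F^2\mathcal N+\mathcal NF^2)+\frac{\theta_0^2\bar\omega}{\omega_c}|\nabla F|^2 .
\label{eq:ims}
\end{equation}

Let $P$ project on $\mathcal N\le m$ and set $M_k=\|r^kP\|$. Then $M_0\le1$, and $M_1^2\le m$ by Eq.~(\ref{eq:r2}). For $k\ge1$, take $F=\min(r,\Lambda)^k$, so that $|\nabla F|^2\le k^2r^{2k-2}/(4\theta_0^2)$. For a unit vector $\phi=P\phi$, Eqs.~(\ref{eq:r2}) and (\ref{eq:ims}) and $\bar\omega\le2\omega_c$ give
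\begin{align}
\|rF\phi\|^2&\le\mathrm{Re}\langle F\phi,F\mathcal N\phi\rangle+\tfrac12k^2\|r^{k-1}\phi\|^2\nonumber\\
&\le mM_k^2+\tfrac12k^2M_{k-1}^2 .
\end{align}
The last step uses that $\mathcal N\phi$ lies in the range of $P$ and has norm at most $m$. Letting $\Lambda\to\infty$ bounds $M_{k+1}^2$ by the same expression. Since $x^2\ge mx+N^2/2$, induction gives $M_k^2\le x^k$ for all $k\le N$.

With Eq.~(\ref{eq:point}), this yields $\|(H_N-H_\infty)P\|\le\Gamma_N$. The state $e^{-iH_\infty t'}\psi$ stays in the range of $P$. Duhamel's formula therefore gives
\begin{align}
&\|(e^{-iH_Nt}-e^{-iH_\infty t})\psi\|\nonumber\\
&\quad\le\int_0^t\|(H_N-H_\infty)e^{-iH_\infty t'}\psi\|\,dt'\le\Gamma_Nt .
\end{align}
This is Eq.~(\ref{eq:gamma}).\hfill$\square$

\section{Dispersive Shift and Signal-to-Noise Ratio}
The results of this section are approximate, apart from the variational upper bound on $E_s$. We use the even and odd trial states
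\begin{equation}
e^{-(\varphi-\varphi_0)^2/4\zeta}\pm e^{-(\varphi+\varphi_0)^2/4\zeta}.
\end{equation}
With $S=e^{-\varphi_0^2/2\zeta}$, Gaussian integration gives
\begin{gather}
\langle\cos k\varphi\rangle=e^{-k^2\zeta/2}\,\frac{\cos k\varphi_0\pm S}{1\pm S},\quad
\langle\varphi^2\rangle=\zeta+\frac{\varphi_0^2}{1\pm S},\nonumber\\
\langle\hat n^2\rangle=\frac1{4\zeta}\mp\frac{S\varphi_0^2}{4\zeta^2(1\pm S)} .
\end{gather}
The even energy is lowest near $(\varphi_0,\zeta)=(2.13,0.79)$. There it equals 1.959~GHz, with $c_g=-0.302$ and $\mathrm{Var}_g(\cos\varphi)=0.37$. The odd energy is lowest near $(2.36,0.63)$. There it equals 2.268~GHz, with $c_e=-0.533$ and $\mathrm{Var}_e(\cos\varphi)=0.22$. The splitting of 309~MHz is within 6\% of the measured one. These energies also prove that $E_s\le2.27$~GHz.

For an input amplitude $\beta(t)$, the resonator amplitudes obey
\begin{equation}
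\dot\alpha_{g,e}=-\tfrac12(\kappa\mp i\chi)\alpha_{g,e}-\sqrt\kappa\,\beta .
\end{equation}
This neglects the dispersion caused by the cutoff, whose relative size is $\kappa/[2\pi(\omega_d-\omega_c)]\approx5\%$. The two output fields differ by $\xi=\sqrt\kappa(\alpha_g-\alpha_e)$. We define the SNR as the separation of the two means divided by the sum of the standard deviations, so that $\mathrm{SNR}^2=\eta\int_0^\tau|\xi|^2dt$. In this convention $\eta=1$ is ideal homodyne detection. The 57.4\% quoted in Ref.~\onlinecite{bothara} corresponds to $\eta=0.29$, so that amplifier chain would need two of our pulses.

For $\chi=\kappa$ and a square pulse with $\beta^2=N_p/\tau$,
\begin{equation}
|\xi|=2\beta\Big[1-e^{-\kappa t/2}\Big(\cos\frac{\kappa t}2+\sin\frac{\kappa t}2\Big)\Big].
\end{equation}
Hence $\int_0^\tau|\xi|^2dt=4N_p[1-5/(2\kappa\tau)]$, up to terms of order $e^{-\kappa\tau/2}$. The steady photon number is $\bar n=2N_p/(\kappa\tau)$.

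At detuning $\nu$ from the drive, the squared response from $\beta$ to $\xi$ is $4/(1+4\nu^4/\kappa^4)\le\kappa^4/\nu^4$. The pulse has spectral density at most $2N_p/(\pi\tau\nu^2)$. Removing the frequencies $|\nu|>\Omega$ thus changes $\xi$ by a function of squared norm at most $4N_p\kappa^4/(5\pi\tau\Omega^5)$. The triangle inequality gives Eq.~(\ref{eq:snr}).

The leading nonlinear correction is a Kerr term $U_sa_+^{\dagger2}a_+^2$, with
\begin{equation}
U_s=K^2\Big[\frac{c_s}{4\bar E_J}-\sum_{k\ne s}\frac{|\langle k|\cos\varphi|s\rangle|^2}{\mathcal E_k-\mathcal E_s}\Big].
\end{equation}
The sum is at most the variance divided by the gap, which gives $|U_s|\lesssim0.9$~MHz. The resulting frequency shift is $2|U_s|\bar n\lesssim\kappa/4$. It has the same sign for both states, and its common part can be tuned out. At the operating point the two reflected fields are in antiphase, so the measured quadrature is their amplitude. A nonlinearity that conserves photon number leaves the low-frequency noise of this quadrature unchanged. We have not bounded the transient and non-Gaussian corrections, so $\varepsilon_{SNR}$ remains an estimate. Theorems 1--3 include the nonlinearity to all orders and do not depend on this approximation.

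\end{document}
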